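\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\idd}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}

\title[Averaged potentials and twisted K\"ahler--Einstein metrics]{Averaged Calabi--Yau potentials and twisted K\"ahler--Einstein metrics}
\author{Claude}
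\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of K.~Zhang's uniform Yau--Tian--Donaldson theorem for twisted K\"ahler--Einstein metrics in arbitrary K\"ahler classes. For existence, we solve the Calabi--Yau equation along a segment of volume forms and average the solutions. Tian's $\alpha$-invariant argument, applied to this average, yields the $\delta$-invariant. No quantization, geodesics, test configurations or rational approximation of the class enter. The converse comes from Berndtsson's convexity theorem, applied to one explicit ray for each divisor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Consider a compact K\"ahler manifold $X$ of dimension $n$, a K\"ahler class $\xi$, and a smooth form $\alpha\geq0$ in $2\pi(c_1(X)-\xi)$. A K\"ahler form $\omega\in2\pi\xi$ is a \emph{twisted K\"ahler--Einstein (tKE) metric} if
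\begin{equation}\label{eq:tKE}
\Ric(\omega)=\omega+\alpha.
\end{equation}
Since $\alpha\geq0$, the manifold is Fano, and $\xi$ is the class of an ample $\RR$-line bundle. The solvability of \eqref{eq:tKE} is governed by the invariant of Fujita--Odaka and Blum--Jonsson \cite{FO,BJ},
$$
\delta(\xi):=\inf_F\frac{A(F)}{S(F)},\qquad
S(F):=\frac{1}{\vol(\xi)}\int_0^\infty\vol(\pi^*\xi-xF)\,dx.
$$
The infimum is over prime divisors $F$ on smooth projective birational models $\pi:Y\to X$, and $A(F)=1+\ord_F(K_{Y/X})$.

For rational $\xi$ this was proved by Berman--Boucksom--Jonsson \cite{BBJ}, who approximate destabilizing geodesic rays by test configurations. Zhang \cite{Z21} reached all K\"ahler classes by making their argument quantitative and proving that $\delta$ and its analytic counterpart $\delta^A$ are continuous.

Two shorter routes to existence have appeared since. Zhang's quantization proof \cite{Z24} combines Bergman kernel asymptotics, Chen's geodesics, Berndtsson's quantized maximum principle, the finite-level theorem of \cite{RTZ} and the convergence $\delta_m\to\delta$. It handles irrational classes by the continuity theorems of \cite{Z21}. Darvas--Zhang \cite{DZ24,DZ26} use finite energy geodesic rays, their Legendre transforms, relative pluripotential theory and strong openness. Both routes end with the variational method, and both prove more than we do here: they allow singular twists, and the second allows big classes.

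\subsection{Main results}
We reprove the main theorem of \cite{Z21} in full.

\begin{theorem}\label{thm:YTD}
Let $\xi$ be a K\"ahler class on $X$ and let $\alpha\in2\pi(c_1(X)-\xi)$ be a smooth semipositive form.
\begin{enumerate}
\item If $\delta(\xi)>1$, then \eqref{eq:tKE} has a solution in $2\pi\xi$.
\item If \eqref{eq:tKE} has a solution in $2\pi\xi$, then $\delta(\xi)\geq1$. If it has exactly one, then $\delta(\xi)>1$.
\end{enumerate}
\end{theorem}

Part (1) follows by the classical continuity method from an inequality between the entropy $H$ and Aubin's functional $I-J$, both recalled in \S\ref{sec:energy}.

\begin{theorem}\label{thm:entropy}
Let $\xi$ be an ample real class on a projective manifold, let $\omega\in2\pi\xi$ be a K\"ahler form, and let $0<\lambda<\delta(\xi)$. Then there is a constant $C$ such that
$$
H(\varphi)\geq\lambda\,(I-J)(\varphi)-C
$$
for every K\"ahler potential $\varphi$ of $\omega$.
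\end{theorem}

This is the inequality $\delta^A\geq\delta$ of \cite{Z24}, and our contribution is its proof. Given $\varphi$, solve
$$
\omega_{v_p}^n=p\,\omega^n+(1-p)\,\omega_\varphi^n,\qquad\sup v_p=0,
$$
and let $u$ be the average of the $v_p$ over a fine grid of values $p\in[0,1)$. Concavity of the Monge--Amp\`ere energy shows that the mean of $-u$ against $\omega_\varphi^n$ is at least $(I-J)(\varphi)$. On the other hand $\omega_{v_p}^n\geq p\,\omega^n$. So a limit of such functions $v_p$ can have Lelong number $x$ along $F$ only if $\vol(\pi^*\xi-xF)\geq p\vol(\xi)$. Averaging in $p$, the Lelong number of a limit of the functions $u$ is at most $S(F)$, up to a small factor. Hence $e^{-\lambda u}$ is uniformly integrable, and Jensen's inequality finishes the proof.

Besides Yau's theorem, this uses three general facts, none of which concerns stability: Boucksom's bound for the volume of a class, the Demailly--Koll\'ar theorem, and the valuative formula for singularity exponents. The second is also used in \cite{Z24,DZ26}, and the other two in \cite{DZ24,DZ26}. The remaining tools listed above are not needed.

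In \cite{Z21}, part (2) passes through the coercivity theorems of \cite{DR,BBJ}, non-Archimedean Ding stability and the continuity of the two thresholds. We instead apply Berndtsson's theorem \cite{Be15} directly to a ray along which $-\log\int e^{-\varphi_t}$ lies between $S(F)t$ and $A(F)t$.

Several ideas are borrowed. The use of Jensen's inequality is Tian's \cite{T00}. Lemma~\ref{lem:average} is a discrete integration of the first variation of the pluricomplex energy of measures \cite{BBGZ,B13}. The function $u$ plays the role of a basis type divisor \cite{FO}, and the Demailly--Koll\'ar theorem is applied to the family of all such $u$ as it is applied to basis divisors in \cite{RTZ}. The ray of Section~\ref{sec:ray} is due to Ross--Witt Nystr\"om \cite{RWN} and is also used in \cite{DZ24}. The contact set estimate goes back to Berman \cite{B09}, as does the comparison of the initial and final slopes along a ray \cite{B16}. Our limiting argument for the strict inequality is in the spirit of \cite{DR}. We do not know of an earlier use of the average $u$. The preprint \cite{DZ26b} appears from its title to study the entropy through other auxiliary equations; we have not seen its text and claim no priority over it.

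Section~\ref{sec:pre} states the results we quote. Theorem~\ref{thm:entropy} is proved in Section~\ref{sec:entropy}, the ray is built in Section~\ref{sec:ray}, and Theorem~\ref{thm:YTD} is deduced in Section~\ref{sec:YTD}. Section~\ref{sec:further} contains two remarks.

\section{Preliminaries}\label{sec:pre}

Let $X$ be projective, let $\xi$ be an ample real class, and fix a K\"ahler form $\omega\in2\pi\xi$. Write
$$
\omega_u:=\omega+\idd u,\qquad V:=\int_X\omega^n=(2\pi)^n\vol(\xi),\qquad\mu:=\frac{\omega^n}{V},\qquad\MA(u):=\frac{\omega_u^n}{V}.
$$
Let $\cH$ be the set of smooth $\varphi$ with $\omega_\varphi>0$. We give $\PSH(X,\omega)$ the $L^1$ topology. Then $u\mapsto\sup_Xu$ is continuous and $\{u:\sup_X u=0\}$ is compact. For this and for Bedford--Taylor theory, see \cite{GZ}.

\subsection{Volumes and Lelong numbers}
Let $F\subset Y\xrightarrow{\pi}X$ be a prime divisor. Let $s$ be its defining section, with a smooth Hermitian norm such that $|s|\leq1$. Near a general point of $F$, in coordinates with $F=\{y_1=0\}$,
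\begin{equation}\label{eq:jac}
\pi^*\mu\ \text{ is comparable to }\ |y_1|^{2A(F)-2}\cdot(\text{Lebesgue measure}).
\end{equation}
For $u\in\PSH(X,\omega)$, let $\nu_F(u)$ be the generic Lelong number along $F$, that is, the largest $x$ for which $u\circ\pi-x\log|s|^2$ is bounded above. It is linear under convex combinations, and the current $\pi^*\omega_u-2\pi\nu_F(u)[F]$ is positive.

Put $g_F(x):=\vol(\pi^*\xi-xF)/\vol(\xi)$. This is a nonincreasing function from $[0,\infty)$ to $[0,1]$, with integral $S(F)$. Let $T(F)$ be the largest $x$ such that $\pi^*\xi-xF$ is pseudoeffective. For $x\leq T=T(F)$, the class $\pi^*\xi-xF$ is the sum of $(1-x/T)\pi^*\xi$ and a pseudoeffective class, so $g_F(x)\geq(1-x/T)^n$. Therefore
\begin{equation}\label{eq:T}
\nu_F(u)\leq T(F)\leq(n+1)S(F).
\end{equation}

\begin{theorem}[\cite{Bo,BEGZ}]\label{thm:vol}
Let $Y$ be a projective manifold of dimension $n$, let $\eta\in N^1(Y)_\RR$, and let $R$ be a closed positive $(1,1)$-current in $2\pi\eta$.
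\begin{enumerate}
\item The absolutely continuous part of $R$ satisfies $\int_YR_{ac}^n\leq(2\pi)^n\vol(\eta)$.
\item If $\eta$ is big and $R$ has minimal singularities, then $R$ has locally bounded potentials on a dense Zariski open set. On any such set, $R^n$ has mass $(2\pi)^n\vol(\eta)$.
\end{enumerate}
\end{theorem}

See \cite[Theorem 1.2]{Bo} and \cite[Proposition 1.18]{BEGZ}. The analytic volume of these papers agrees with the algebraic one on line bundles, hence on $N^1(Y)_\RR$, since both are homogeneous and continuous.

\subsection{Singularity exponents}
For $u\in\PSH(X,\omega)$, put $c(u):=\sup\{\lambda:\int_Xe^{-\lambda u}\mu<\infty\}$.

\begin{theorem}[{\cite[Main Theorem 0.2]{DK}}]\label{thm:DK}
If $u_j\to u$ in $\PSH(X,\omega)$ and $0<\lambda<c(u)$, then $\int_Xe^{-\lambda u_j}\mu\to\int_Xe^{-\lambda u}\mu$.
\end{theorem}

The next formula is well known \cite{BFJ,BBJ}. We recall the proof, which does not need the openness theorem.

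\begin{lemma}\label{lem:c}
One has $c(u)=\inf_FA(F)/\nu_F(u)$.
\end{lemma}

\begin{proof}
The inequality $\leq$ follows from \eqref{eq:jac}. Conversely, suppose that $\gamma\,\nu_F(u)\leq A(F)$ for all $F$, and let $0<\lambda<\gamma$. Choose an integer $m>\lambda$ with $\lambda m/(m-\lambda)<\gamma$. Let $b=(b_1,\dots,b_r)$ be local generators of the multiplier ideal $\mathfrak b$ of $mu$, so that $|b|^2e^{-mu}$ is locally integrable.

Demailly's approximation \cite{De} gives $mu\leq\log|b|^2+O(1)$. Hence $\ord_F\mathfrak b\leq m\nu_F(u)$, and so $\frac{\lambda}{m-\lambda}\ord_F\mathfrak b<A(F)$ for all $F$. On a log resolution of $\mathfrak b$, this says that $|b|^{-2\lambda/(m-\lambda)}$ is locally integrable. Now apply H\"older's inequality to
$$
e^{-\lambda u}=\big(|b|^2e^{-mu}\big)^{\lambda/m}\big(|b|^{-2\lambda/(m-\lambda)}\big)^{1-\lambda/m}.\qedhere
$$
\end{proof}

\subsection{Energy functionals}\label{sec:energy}
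The Monge--Amp\`ere energy $E$ on $\cH$ is defined by $E(0)=0$ and $\frac{d}{dt}E(\varphi_t)=\int_X\dot\varphi_t\MA(\varphi_t)$. It is concave, so
\begin{equation}\label{eq:concave}
E(\psi)-E(\varphi)\leq\int_X(\psi-\varphi)\MA(\varphi).
\end{equation}
Put $I(\varphi):=\int_X\varphi\,(\mu-\MA(\varphi))$ and $J(\varphi):=\int_X\varphi\,\mu-E(\varphi)$. These do not change when a constant is added to $\varphi$, and (see \cite{T00})
\begin{equation}\label{eq:IJ}
(I-J)(\varphi)=E(\varphi)-\int_X\varphi\MA(\varphi)\geq\frac{I(\varphi)}{n+1}\geq0.
\end{equation}
The entropy is $H(\varphi):=\int_X\log(\omega_\varphi^n/\omega^n)\MA(\varphi)$.

\subsection{Berndtsson's theorem}
This subsection is needed only for Theorem~\ref{thm:YTD}(2). To a family $(\varphi_t)_{t>0}$ of functions on $X$ we attach
$$
\Phi(y,z):=\varphi_{\re z}(y)\ \text{ on }X\times\{\re z>0\},\qquad L(t):=-\log\int_Xe^{-\varphi_t}\mu.
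$$
Forms on $X$ are pulled back to the product without change of notation. We call the family a \emph{ray} if $\Phi$ is $\omega$-psh and $|\varphi_t|\leq Ct$ for some $C$.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{Be15}}]\label{thm:Be}
Let $X$ be Fano. Assume that $|\varphi_t|\leq Ct$ and that $\Phi$ is $\Ric(\omega)$-psh. Then $L$ is convex. If $L$ is affine on $(0,1)$, there is a holomorphic vector field $W$ on $X$ whose complex flow $G_z$ satisfies
$$
G_z^*\big(\Ric(\omega)+\idd\varphi_{\re z}\big)=\Ric(\omega),\qquad0<\re z<1.
$$
\end{theorem}

Here the metrics on $-K_X$ in \cite{Be15} are the volume forms $e^{-\varphi_t}\omega^n$. The following twisted version is also Berndtsson's. We deduce it from the statement above.

\begin{corollary}\label{cor:Be}
Suppose that $\omega$ solves \eqref{eq:tKE} with $\alpha\geq0$. Then $L$ is convex along every ray. If $L$ is affine on $(0,1)$, then $\omega_{\varphi_t}$ is a smooth K\"ahler form solving \eqref{eq:tKE} for $0<t<1$.
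\end{corollary}

\begin{proof}
The current $\Theta:=\Ric(\omega)+\idd\Phi=\alpha+(\omega+\idd\Phi)$ is positive, so Theorem~\ref{thm:Be} applies. Suppose that $L$ is affine. The volume forms $G_z^*(e^{-\varphi_{\re z}}\omega^n)$ and $\omega^n$ have the same curvature, so they are proportional. Comparing total masses,
$$
G_z^*(e^{-\varphi_{\re z}}\omega^n)=e^{-L(\re z)}\omega^n.
$$
Thus $\Phi$ is smooth for $0<\re z<1$. Since $L$ is affine, the map $(y,z)\mapsto(G_z(y),z)$ pulls $\Theta$ back to $\Ric(\omega)$. So $\partial_z+W$ lies in the kernel of $\Theta$, and hence in the kernel of each of its two semipositive summands. In particular $\iota_W\alpha=0$. As $\alpha$ is closed, $G_t^*\alpha=\alpha$. It follows that $G_t^*\omega_{\varphi_t}=\omega$, and so $\omega_{\varphi_t}$ solves \eqref{eq:tKE}.
\end{proof}

\section{The entropy estimate}\label{sec:entropy}

For $p\in[0,1]$, let $\cK_p$ be the closure in $\PSH(X,\omega)$ of
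$$
\{v\in\cH:\ \sup v=0,\ \MA(v)\geq p\mu\}.
$$
For an integer $N\geq1$, put
$$
\cU_N:=\Big\{\frac1N\sum_{k=0}^{N-1}v_k\ :\ v_k\in\cK_{k/N}\Big\}.
$$
Each $\cK_p$ is compact, and therefore so is $\cU_N$.

\begin{lemma}\label{lem:average}
For every $\varphi\in\cH$ there is $u\in\cU_N$ with
$$
(I-J)(\varphi)\leq-\int_Xu\MA(\varphi).
$$
\end{lemma}

\begin{proof}
For $0\leq k\leq N$, Yau's theorem \cite{Y} gives $v_k\in\cH$ with $\sup v_k=0$ and
$$
\MA(v_k)=\frac kN\,\mu+\Big(1-\frac kN\Big)\MA(\varphi).
$$
Then $v_k\in\cK_{k/N}$, $v_0=\varphi-\sup\varphi$ and $v_N=0$. By \eqref{eq:IJ}, \eqref{eq:concave} and $v_k\leq0$,
\begin{align*}
(I-J)(v_k)-(I-J)(v_{k+1})&\leq\int_Xv_k\big(\MA(v_{k+1})-\MA(v_k)\big)\\
&=\frac1N\int_Xv_k\big(\mu-\MA(\varphi)\big)\leq-\frac1N\int_Xv_k\MA(\varphi).
\end{align*}
Sum over $k=0,\dots,N-1$.
\end{proof}

\begin{lemma}\label{lem:lelong}
For every $u\in\cU_N$ and every prime divisor $F$ over $X$,
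$$
\nu_F(u)\leq\Big(1+\frac{n+1}{N}\Big)S(F).
$$
\end{lemma}

\begin{proof}
We first claim that $(\omega_v)_{ac}^n\geq p\,\omega^n$ almost everywhere for $v\in\cK_p$ (compare \cite[\S3]{Bo}). In a chart, regard $(1,1)$-forms as Hermitian matrices. For $M\geq0$ one has $n(\det M)^{1/n}=\inf_B\tr(BM)$, where $B$ runs over a countable dense set of positive definite matrices of determinant one. So for $v\in\cH$, the condition $\MA(v)\geq p\mu$ means that
$$
\tr(B\,\omega_v)\geq n\,(p\det\omega)^{1/n}\quad\text{for all }B.
$$
These inequalities are linear in $\omega_v$. They pass to weak limits, and then to absolutely continuous parts. This proves the claim.

The positive current $\pi^*\omega_v-2\pi\nu_F(v)[F]$ has absolutely continuous part $\pi^*(\omega_v)_{ac}$. So Theorem~\ref{thm:vol}(1) gives
\begin{equation}\label{eq:gp}
g_F(\nu_F(v))\geq p\quad\text{for all }v\in\cK_p.
\end{equation}

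Now let $u=\frac1N\sum v_k$ with $v_k\in\cK_{k/N}$. If $\nu_F(v_k)>x\geq0$, then $k\leq Ng_F(x)$ by \eqref{eq:gp}. Hence
$$
\frac1N\sum_{k=1}^{N-1}\nu_F(v_k)=\int_0^\infty\frac{\#\{k\geq1:\nu_F(v_k)>x\}}{N}\,dx\leq\int_0^\infty g_F(x)\,dx=S(F).
$$
The remaining term $\nu_F(v_0)/N$ is at most $(n+1)S(F)/N$ by \eqref{eq:T}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Fix $N$ with $\lambda(1+\frac{n+1}{N})<\delta(\xi)$. By Lemmas~\ref{lem:lelong} and~\ref{lem:c}, every $u\in\cU_N$ has $c(u)>\lambda$. By Theorem~\ref{thm:DK}, the function $u\mapsto\log\int_Xe^{-\lambda u}\mu$ is finite and continuous on the compact set $\cU_N$. Let $C$ be its maximum. Given $\varphi\in\cH$, take $u$ from Lemma~\ref{lem:average}. Jensen's inequality for the probability measure $\MA(\varphi)$ gives
$$
C\geq\log\int_Xe^{-\lambda u}\frac{\omega^n}{\omega_\varphi^n}\MA(\varphi)\geq-\lambda\int_Xu\MA(\varphi)-H(\varphi)\geq\lambda(I-J)(\varphi)-H(\varphi).\qedhere
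$$
\end{proof}

\section{The ray of a divisor}\label{sec:ray}

Fix a prime divisor $F$ over $X$, and write $A,S,T$ for $A(F),S(F),T(F)$. For $0\leq x<T$, put
$$
\psi_x:=\sup\{w\in\PSH(X,\omega):\ w\leq0,\ \nu_F(w)\geq x\}.
$$
This is nonincreasing in $x$, and $\psi_0=0$.

\begin{lemma}\label{lem:contact}
The function $\psi_x$ is $\omega$-psh and $\sup\psi_x=0$. Moreover:
\begin{enumerate}
\item $\psi_x\circ\pi\leq x\log|s|^2+C$, with $C$ independent of $x$;
\item $\mu(\{\psi_x=0\})\geq g_F(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\idd\log|s|^2=2\pi[F]-\theta$ with $\theta$ smooth. The form $\theta_x:=\pi^*\omega-x\theta$ represents the big class $2\pi(\pi^*\xi-xF)$. The map
$$
w\mapsto\tilde w:=w\circ\pi-x\log|s|^2
$$
is a bijection from $\{w\in\PSH(X,\omega):\nu_F(w)\geq x\}$ onto $\PSH(Y,\theta_x)$.

The forms $\theta_x$ are uniformly bounded. So $\sup\tilde w$ exceeds the mean of $\tilde w$, against a fixed volume form on $Y$, by at most a uniform constant. If $w\leq0$, this mean is at most that of $-T\log|s|^2$. This gives the bound (1) for every competitor $w$, and hence for the upper semicontinuous regularization of $\psi_x$. The regularization is therefore a competitor, and so equals $\psi_x$. Since $\psi_x-\sup\psi_x$ is also a competitor, $\sup\psi_x=0$.

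Because $|s|\leq1$, every nonpositive $\theta_x$-psh function comes from a competitor. So $\tilde\psi_x$ has minimal singularities. By Theorem~\ref{thm:vol}(2) there is a dense Zariski open set $U\subset X\setminus\pi(F)$, over which $\pi$ is an isomorphism and on which $\psi_x$ is locally bounded, such that
$$
\int_U\MA(\psi_x)=g_F(x).
$$
On a sufficiently small ball in the open set $U\cap\{\psi_x<0\}$, the Bedford--Taylor balayage of $\psi_x$ stays negative. It does not change $\nu_F$, so it is a competitor and equals $\psi_x$. Thus $\MA(\psi_x)=0$ on $U\cap\{\psi_x<0\}$. On $U\cap\{\psi_x=0\}$, the standard inequality
$$
\mathbf 1_{\{\psi_x\geq0\}}\MA(\psi_x)\leq\MA(\max(\psi_x,0))=\mu
$$
applies. This proves (2).
\end{proof}

\begin{proposition}\label{prop:ray}
Suppose that $\omega$ solves \eqref{eq:tKE} with $\alpha\geq0$. Then there is a ray $(\varphi_t)$ such that, for all $t>0$,
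$$
\varphi_t\geq0,\qquad\sup_X\varphi_t=Tt,\qquad St\leq L(t)\leq At.
$$
\end{proposition}

\begin{proof}
Let $\Phi$ be the upper semicontinuous regularization of
$$
(y,z)\mapsto\sup_{0\leq x<T}\big(\psi_x(y)+x\re z\big).
$$
This defines a ray with $\varphi_t\geq0$ and $\sup\varphi_t=Tt$. By Corollary~\ref{cor:Be}, $L$ is convex. As $L(0^+)=0$, the ratio $L(t)/t$ is nondecreasing. It suffices to bound it at the two ends.

Put $h(y):=\sup\{x:\psi_x(y)=0\}\in[0,T]$. Then $\varphi_t\geq th$. Lemma~\ref{lem:contact}(2) gives $\int_Xh\,\mu\geq\int_0^Tg_F(x)\,dx=S$. So as $t\to0$,
$$
L(t)\geq-\log\int_Xe^{-th}\mu\geq St-O(t^2).
$$

By Lemma~\ref{lem:contact}(1), $\varphi_t\circ\pi\leq C$ almost everywhere on $\{|s|^2<e^{-t}\}$. By \eqref{eq:jac}, this set has $\pi^*\mu$-measure at least a positive constant times $e^{-At}$. So $L(t)\leq At+O(1)$ as $t\to\infty$.
\end{proof}

\section{Existence of twisted K\"ahler--Einstein metrics}\label{sec:YTD}

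We now prove the two parts of Theorem~\ref{thm:YTD}, which are independent of each other. We begin with the second.

\begin{proof}[Proof of Theorem~\ref{thm:YTD}(2)]
Take the solution as the reference form $\omega$. Proposition~\ref{prop:ray} gives $S(F)\leq A(F)$ for all $F$, so $\delta(\xi)\geq1$.

Suppose that the solution is unique and that $\delta(\xi)=1$. Choose divisors $F_j$ with $A_j/S_j\to1$, where $A_j,S_j,T_j$ are the invariants of $F_j$. After passing to a subsequence, $S_j/T_j$ and $A_j/T_j$ tend to a common limit $\sigma\in[0,1]$. We show that $\sigma=1$, and then that this is impossible.

Replace $t$ by $t/T_j$ in the ray of $F_j$. This gives rays $(\varphi^j_t)$ with
$$
0\leq\varphi_t^j\leq t,\qquad\sup_X\varphi^j_t=t,\qquad-\log\int_Xe^{-\varphi_t^j}\mu\longrightarrow\sigma t.
$$
A subsequence converges in $L^1_{loc}(X\times\{\re z>0\})$ to a ray $(\varphi_t)$. By Fubini's theorem we may assume that $\varphi^j_t\to\varphi_t$ in $L^1(X)$ for almost every $t\in(0,1)$. For such $t$ we get $\sup\varphi_t=t$ and $L(t)=\sigma t$. Being convex, $L$ equals $\sigma t$ on all of $(0,1)$. By Corollary~\ref{cor:Be} and uniqueness, $\omega_{\varphi_t}=\omega$, so each $\varphi_t$ with $0<t<1$ is constant on $X$. Then $\sup\varphi_t=L(t)$, which forces $\sigma=1$.

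Now $S_j/T_j\leq\frac12+\frac12g_{F_j}(T_j/2)$ by monotonicity of $g_{F_j}$, so $g_{F_j}(T_j/2)\to1$. Let $w_j$ be the envelope $\psi_{T_j/2}$ of $F_j$. By Lemma~\ref{lem:contact}(2), $w_j\to0$ in measure, and hence in $L^1$ by compactness. Theorem~\ref{thm:DK} then gives $c(w_j)\geq3$ for large $j$. But Lemma~\ref{lem:c} gives $c(w_j)\leq2A_j/T_j\to2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:YTD}(1)]
We run Aubin's continuity method \cite{A,BM,T00}. Take any K\"ahler form $\omega\in2\pi\xi$, and write $\Ric(\omega)=\omega+\alpha+\idd f$ with $\int_Xe^f\mu=1$. Consider
\begin{equation}\label{eq:path}
\MA(\varphi_t)=e^{f-t\varphi_t}\mu,\qquad\varphi_t\in\cH,\quad0\leq t\leq1.
\end{equation}
A solution satisfies
$$
\Ric(\omega_{\varphi_t})=t\,\omega_{\varphi_t}+(1-t)\,\omega+\alpha,
$$
so $t=1$ is the equation we want.

By Yau's theorem and the implicit function theorem, \eqref{eq:path} is solvable for some $t_0\in(0,1)$. For $0<t<1$ we have $\Ric(\omega_{\varphi_t})>t\,\omega_{\varphi_t}$, so the linearization $\Delta_{\omega_{\varphi_t}}+t$ is invertible by the Bochner formula. We thus obtain a smooth path of solutions on a maximal interval $[t_0,t_1)$ with $t_1\leq1$. It suffices to bound $\sup|\varphi_t|$ on this interval. Indeed, the higher order estimates of Aubin and Yau then give a solution at $t_1$, and maximality forces $t_1=1$. Below, $C$ denotes constants independent of $t$.

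Differentiating $\int_Xe^{f-t\varphi_t}\mu=1$ gives $\int_X(\varphi_t+t\dot\varphi_t)\MA(\varphi_t)=0$. Hence
$$
\frac{d}{dt}\big(tE(\varphi_t)\big)=E(\varphi_t)-\int_X\varphi_t\MA(\varphi_t)=(I-J)(\varphi_t)\geq0,
$$
and so $tE(\varphi_t)\geq-C$. By \eqref{eq:path} and \eqref{eq:IJ},
$$
H(\varphi_t)=\int_Xf\MA(\varphi_t)+t(I-J)(\varphi_t)-tE(\varphi_t)\leq(I-J)(\varphi_t)+C.
$$
Theorem~\ref{thm:entropy}, with $1<\lambda<\delta(\xi)$, now bounds $(I-J)(\varphi_t)$. By \eqref{eq:IJ}, it also bounds $I(\varphi_t)$.

The metrics $\omega_{\varphi_t}$ have fixed volume and satisfy $\Ric(\omega_{\varphi_t})\geq t_0\,\omega_{\varphi_t}$. So their Green functions are uniformly bounded below \cite[\S3]{BM}. Since $\Delta_\omega\varphi_t>-n$ and $\Delta_{\omega_{\varphi_t}}\varphi_t<n$, Green's formula gives
$$
\sup\varphi_t\leq\int_X\varphi_t\,\mu+C,\qquad-\inf\varphi_t\leq-\int_X\varphi_t\MA(\varphi_t)+C.
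$$
Adding these, $\sup\varphi_t-\inf\varphi_t\leq I(\varphi_t)+C\leq C$. Finally, $\varphi_t$ vanishes somewhere, because $\int_Xe^{f-t\varphi_t}\mu=\int_Xe^f\mu$. So $\sup|\varphi_t|\leq C$.
\end{proof}

\section{Further discussions}\label{sec:further}

\subsection{Comparison with the $\alpha$-invariant}
For $N=1$, the function of Lemma~\ref{lem:average} is $\varphi-\sup\varphi$, the one used in Tian's criterion. Larger $N$ gives a less singular test function, and this accounts for the passage from $T(F)$ to $S(F)$. On a curve the Monge--Amp\`ere operator is affine, so $v_k=(1-k/N)(\varphi-\sup\varphi)$ and $u=\frac{N+1}{2N}(\varphi-\sup\varphi)$. As $N\to\infty$ one recovers the factor $2$ between the $\delta$- and $\alpha$-invariants of a curve.

\subsection{The sign of the twist}
Section~\ref{sec:entropy} uses neither the Fano condition nor the form $\alpha$. In the proof of Theorem~\ref{thm:YTD}(1), the hypothesis $\alpha\geq0$ serves only to run the continuity method. For an arbitrary smooth twist, Theorem~\ref{thm:entropy} still shows that the twisted Mabuchi functional is coercive when $\delta(\xi)>1$. This is the input that the variational method requires, as in \cite{Z21,Z24}.

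\end{document}
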